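\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator\spec{spectrum}

\title{On a short construction of universal Fourier series in the disc algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}
\begin{abstract}
Papachristodoulos and Papadimitrakis proved that for every countable subset $E$ of the circle there is a function in the disc algebra whose Fourier series is pointwise universal on $E$ and converges outside a set of Hausdorff dimension zero. We give a short proof. The function is one explicit series of Fej\'er polynomials, and both properties follow from a single inequality. The same series confines the divergence to any prescribed $G_\delta$ set containing $E$.
\end{abstract}
\maketitle

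\section{Introduction and notation.}

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $|t|\in[0,\pi]$ be the distance of $t\in\mathbb T$ from $0$. For a continuous $f:\mathbb T\to\mathbb C$ we write $\|f\|$ for its supremum norm, $\widehat f(k)$ for its Fourier coefficients, $\spec(f)$ for the set of $k$ with $\widehat f(k)\neq0$, and
$$S_n(f,t)=\sum_{|k|\leq n}\widehat f(k)e^{ikt}.$$
The disc algebra $A(\mathbb D)$ consists of the continuous functions whose spectrum contains no negative integer.

Throughout, $E=\{t_1,t_2,\ldots\}$ is a nonempty subset of $\mathbb T$, finite or countably infinite. We let $E_m$ be the set of the points $t_l$ with $l\leq m$, and we put
$$d_m(t)=\min_{s\in E_m}|t-s|.$$

\begin{definition}
A continuous function $f$ is pointwise universal on $E$, and we write $f\in U_p(E)$, if every $h:E\to\mathbb C$ is the pointwise limit on $E$ of a subsequence of $(S_n(f,\cdot))$.
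\end{definition}

Three earlier results form the background of this note.

The first is that such functions are generic. This was shown by Baire's theorem, in \cite{M} for $C(\mathbb T)$ and in \cite{HK} for $A(\mathbb D)$.

The second, from \cite{BH}, is that the Fourier series of a generic continuous function diverges on a set of Hausdorff dimension $1$.

The third is the main result of Papachristodoulos and Papadimitrakis \cite{PP}, according to which universality does not force so much divergence. Given an infinite $E$ and numbers $\epsilon_{m,j}>0$ with finite sum, they construct $f\in A(\mathbb D)\cap U_p(E)$ such that $S_n(f,t)\to f(t)$ at every $t\notin E$ for which
\begin{equation}\label{old}
\max_j\epsilon_{m,j}\sum_{l=1}^m\frac1{|t-t_l|}\to0\qquad\text{as } m\to+\infty
\end{equation}
(\cite{PP}, Theorem 3.1). For suitable $\epsilon_{m,j}$ this gives convergence outside a set of Hausdorff dimension zero (\cite{PP}, Theorem 3.2).

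Their construction goes from one point to finite sets and then to $E$. Each $E_m$ receives a whole universal function, and these functions are interlaced diagonally in a double series. Universality requires separate estimates for the earlier and the later functions. Convergence requires a Cauchy argument along the diagonals, followed by an identification of the limit.

We replace all of this by a single series. Each term is a polynomial aimed at one finitely supported function on $E$, and each such function is aimed at infinitely often. Because of this repetition, the interference between different points of $E$ disappears in the limit, and no parameter has to be adapted to their positions. There is no preliminary theorem for finite sets. Universality and convergence are both read off from inequality \eqref{main} below.

The ingredients are not new. The polynomials, and the device of adding them with separated spectra, are Fej\'er's (see \cite{F}), and their translates were used in \cite{EHP} to obtain divergence on prescribed sets. Their use for the present problem, with one block for each member of a dense set of targets, comes from \cite{PP}, as does the covering by arcs in section 3. Partial sums which are large at one point and controlled at the others also underlie \cite{HK}, where Landau's extremal functions play this role. The diagonal passage from $E_m$ to $E$ is the usual one, as in \cite{M}. What we contribute is the arrangement of the series. The proofs quote no result from these papers.

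Section 2 contains the construction and a convergence criterion which requires less than \eqref{old}. In section 3 we obtain Hausdorff dimension zero, and we determine exactly the sets to which the divergence can be confined. The results of \cite{PP} on sets which do not accept uniform universality are a separate matter and are not treated here.

\section{Universality on countable $E\subseteq\mathbb T$ and convergence on $\mathbb T\setminus E$.}

Put $H_n=1+\frac12+\cdots+\frac1n>\log n$. We use Fej\'er's polynomials in the form
$$F_n(t)=\frac{e^{2int}}{H_n}\sum_{k=1}^n\frac{e^{-ikt}-e^{ikt}}k.$$
Clearly $\spec(F_n)\subseteq[n,3n]$ and $S_{2n}(F_n,0)=1$. We also need the classical bounds
\begin{equation}\label{fejer}
\|F_n\|<\frac9{H_n},\qquad |S_k(F_n,t)|\leq\frac9{H_n|t|}\quad\text{for all } k \text{ and } t\neq0.
\end{equation}
To check them, let $t\neq0$ and $1\leq p\leq q$. The coefficients of the polynomial $(1-z)\sum_{k=p}^qz^k/k$ have absolute values adding up to $2/p$, and $|1-e^{it}|\geq2|t|/\pi$. Hence
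$$\Big|\sum_{k=p}^q\frac{e^{ikt}}k\Big|\leq\frac\pi{p|t|}.$$
Apart from the factor $e^{2int}$, a partial sum of $H_nF_n$ consists of at most two sums of this kind, taken at $-t$ and at $t$. This gives the second bound. For the first, $H_n|F_n(t)|=2\big|\sum_{k=1}^n\frac{\sin kt}k\big|$. In the last sum the terms with $k\leq1/|t|$ contribute at most $1$, since each has modulus at most $|t|$, and the others contribute at most $\pi$ by the displayed estimate. As $2(1+\pi)<9$ and $F_n(0)=0$, the first bound follows.

In particular, as $n\to+\infty$,
\begin{equation}\label{peak}
S_{2n}(F_n,t)\to\begin{cases}1,&t=0,\\0,&t\neq0.\end{cases}
\end{equation}

We turn to the construction. The finitely supported functions $c:E\to\mathbb Q+i\mathbb Q$ form a countable set. List them as $c_1,c_2,\ldots$ so that \emph{each occurs infinitely often}. By inserting copies of the zero function in the list we arrange that $c_m$ vanishes outside $E_m$ and that $\sum_s|c_m(s)|\leq m$.

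Let $\epsilon_m>0$ be any numbers with finite sum, and take any integers $n_m$ with
\begin{equation}\label{growth}
\log n_m\geq\frac{9m}{\epsilon_m},\qquad n_{m+1}>3n_m.
\end{equation}
Define
\begin{equation}\label{def}
P_m(t)=\sum_{s\in E_m}c_m(s)F_{n_m}(t-s),\qquad f=\sum_{m=1}^{+\infty}P_m.
\end{equation}
The spectrum of $P_m$ lies in the block $\mathcal B_m=[n_m,3n_m]$. Since $S_k$ commutes with translations, \eqref{fejer} and \eqref{growth} give
\begin{equation}\label{block}
\|P_m\|<\epsilon_m,\qquad |S_k(P_m,t)|\leq\frac{\epsilon_m}{d_m(t)}\quad\text{for all } k \text{ and } t\notin E.
\end{equation}
So the series converges uniformly, $f\in A(\mathbb D)$ and $\|f\|\leq\sum_m\epsilon_m$.

If $n_m\leq n<n_{m+1}$, the blocks preceding $\mathcal B_m$ lie below $n$ and those following it lie above $n$. Thus $S_n(f,t)=\sum_{j<m}P_j(t)+S_n(P_m,t)$, and for every $t\in\mathbb T$
\begin{equation}\label{main}
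\big|S_n(f,t)-f(t)-S_n(P_m,t)\big|\leq\sum_{j\geq m}\epsilon_j,\qquad n_m\leq n<n_{m+1}.
\end{equation}
The right side tends to $0$ as $m\to+\infty$.

\begin{theorem}\label{thm}
The function $f\in A(\mathbb D)$ defined by \eqref{def} has the following properties.\newline
(a) It is pointwise universal on $E$.\newline
(b) $S_n(f,t)\to f(t)$ at every $t\notin E$ for which $\epsilon_m/d_m(t)\to0$. The convergence is uniform on every set at positive distance from $E$.\newline
(c) $S_n(f,\cdot)\to f$ uniformly on $\mathbb T$ as $n\to+\infty$ outside the blocks $\mathcal B_m$.
\end{theorem}

\begin{proof}
(a) Fix a function $c$ of the list and let $m\to+\infty$ through the indices with $c_m=c$. The support of $c$ is a fixed finite set, so by \eqref{peak}
$$S_{2n_m}(P_m,t)=\sum_{s:\,c(s)\neq0}c(s)\,S_{2n_m}(F_{n_m},t-s)\to c(t),\qquad t\in E.$$
By \eqref{main}, $S_{2n_m}(f,t)\to f(t)+c(t)$ on $E$ along these indices.

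Now let $h:E\to\mathbb C$ be given. For each $N$ some $c$ of the list satisfies $|f+c-h|<1/N$ on $E_N$. Hence there are arbitrarily large $k_N$ with $|S_{k_N}(f,\cdot)-h|<1/N$ on $E_N$. Taking $k_1<k_2<\cdots$ we get $S_{k_N}(f,t)\to h(t)$ for every $t\in E$.\newline
(b) By \eqref{block} and \eqref{main}, for $t\notin E$ and $n_m\leq n<n_{m+1}$,
$$|S_n(f,t)-f(t)|\leq\frac{\epsilon_m}{d_m(t)}+\sum_{j\geq m}\epsilon_j.$$
Both assertions follow, since $d_m(t)$ is at least the distance from $t$ to $E$.\newline
(c) If $3n_m<n<n_{m+1}$, then $S_n(f,\cdot)=P_1+\cdots+P_m$.
\end{proof}

Theorem 3.1 of \cite{PP} is obtained by taking $\epsilon_m=\max_j\epsilon_{m,j}$. These numbers have finite sum, and \eqref{old} implies $\epsilon_m/d_m(t)\to0$ because $1/d_m(t)\leq\sum_{l=1}^m1/|t-t_l|$. For finite $E$, Theorem \ref{thm} together with \eqref{block} also gives every assertion of Theorem 2.1 of \cite{PP}.

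\section{Small sets containing the set of divergence.}

The next statement contains Theorem 3.2 of \cite{PP}, whose hypothesis, in our notation, is the stronger condition $\epsilon_m\sum_{l=1}^m1/\delta_l\to0$.

\begin{theorem}\label{dim}
Suppose that $\delta_1\geq\delta_2\geq\cdots>0$, that $\sum_l\delta_l^a$ converges for each $a>0$, and that $\epsilon_m/\delta_m\to0$. Then the function \eqref{def} satisfies $S_n(f,t)\to f(t)$ for all $t$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
Let $D$ be the set of $t$ such that $|t-t_l|<\delta_l$ for infinitely many $l$. For each $m$ it is covered by arcs of lengths at most $2\delta_l$, $l\geq m$, and $\sum_{l\geq m}(2\delta_l)^a\to0$ for each $a>0$. So $D$, and with it $D\cup E$, has dimension zero.

If $t\notin D\cup E$, then $\gamma=\inf_l|t-t_l|/\delta_l$ is positive and $d_m(t)\geq\gamma\delta_m$. Hence $\epsilon_m/d_m(t)\to0$ and Theorem \ref{thm}(b) applies.
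\end{proof}

For example, we may take $n_m=2^{3^m}$, $\epsilon_m=9m/\log n_m$ and $\delta_m=2^{-m}$. Thus, whatever the countable set $E$, the function
$$f(t)=\sum_{m=1}^{+\infty}\sum_{s\in E_m}c_m(s)\,F_{2^{3^m}}(t-s)$$
belongs to $A(\mathbb D)\cap U_p(E)$, and its Fourier series converges to it outside a set of Hausdorff dimension zero.

Other choices of $\epsilon_m$ make the set of divergence as small as universality allows. The necessity in the following proposition is essentially an observation from the introduction of \cite{PP}.

\begin{proposition}\label{sharp}
Let $X\subseteq\mathbb T$. There is an $f\in A(\mathbb D)\cap U_p(E)$ with $S_n(f,t)\to f(t)$ for all $t\notin X$ if and only if $E\subseteq G\subseteq X$ for some $G_\delta$ set $G$.
\end{proposition}

\begin{proof}
Given such a $G$, write it as the intersection of open sets $V_1\supseteq V_2\supseteq\cdots$. Since $E_m$ is a finite subset of $V_m$, there is $\rho_m\in(0,1]$ with $d_m\geq\rho_m$ outside $V_m$. Take $\epsilon_m=2^{-m}\rho_m$. If $t\notin G$, then $\epsilon_m/d_m(t)\leq2^{-m}$ for all large $m$, and Theorem \ref{thm} applies.

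Conversely, given such an $f$, let
$$G(f)=\bigcap_\Delta\bigcup_{n=1}^{+\infty}\{t\,|\,S_n(f,t)\in\Delta\},$$
where $\Delta$ runs over the open discs with rational centre and radius. This $G_\delta$ set consists of the points at which the partial sums are dense in $\mathbb C$. It therefore contains $E$ and is contained in $X$.
\end{proof}

In particular, $E$ is the exact set of divergence of some function in $A(\mathbb D)\cap U_p(E)$ if and only if it is a $G_\delta$ set.

When $E$ is dense, the function of Theorem \ref{dim} is universal at each single point of the dense $G_\delta$ set $G(f)$, while its set of divergence has dimension zero. This is the sense in which universality on dense $G_\delta$ sets, mentioned in the abstract of \cite{PP}, holds. It cannot hold on all of such a set simultaneously: by \cite{M}, Proposition 1, a pointwise limit of a subsequence of $(S_n(f,\cdot))$ differs from $f$ only on a set of first category, which rules out the limit $f+1$.

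Proposition \ref{sharp} leaves the following question open.

{\it Which sets are the exact set of divergence of the Fourier series of some function in $A(\mathbb D)\cap U_p(E)$?}

\begin{thebibliography}{99}

\bibitem{BH}
F. Bayart and Y. Heurteaux, {\it Multifractal analysis of the divergence of Fourier series}. arXiv:1103.3027.

\bibitem{EHP}
P. Erd\H{o}s, F. Herzog and G. Piranian, {\it Sets of divergence of Taylor series and of trigonometric series}. Math. Scand. {\bf 2} (1954), doi:10.7146/math.scand.a-10413.

\bibitem{F}
L. Fej\'er, {\it \"Uber Potenzreihen, deren Summe im abgeschlossenen Konvergenzkreise \"uberall stetig ist}. Sitzungsber. Bayer. Akad. Wiss., Math.-Phys. Kl. (1917), 33--50.

\bibitem{HK}
G. Herzog and P. C. Kunstmann, {\it Universally divergent Fourier series via Landau's extremal functions}. Comment. Math. Univ. Carolin. {\bf 56} (2015), 159--168.

\bibitem{M}
J. M\"uller, {\it Continuous functions with universally divergent Fourier series on small subsets of the circle}. C. R. Acad. Sci. Paris, Ser. I {\bf 348} (2010), 1155--1158; arXiv:1010.3527.

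\bibitem{PP}
C. Papachristodoulos and M. Papadimitrakis, {\it On universality and convergence of the Fourier series of functions in the disc algebra}. arXiv:1503.03426.

\end{thebibliography}
\end{document}
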